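\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CS}{\mathcal{C}}

\title{Gravity coupled to scalar fields with arbitrary self-interactions from a
Chern-Simons action: smooth gauge fields for a minimal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three-dimensional Einstein gravity coupled to a scalar field with an arbitrary
smooth potential is written as a Chern-Simons form for composite gauge fields.
The algebra is $g^{+}\oplus g^{-}$, with $g^{+}=so(2,2)$ and $g^{-}$ any of
$so(2,2)$, $so(3,1)$ or $iso(2,1)$. So far, this algebra was known to describe
only a two-parameter family of potentials. The gauge fields are given in closed
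form, they are smooth for every smooth configuration, and they also allow for
arbitrary kinetic terms. For $n$ scalar fields, $n+1$ copies suffice. Among
Lorentz-covariant connections built from the first-order fields, this number of
copies is optimal, and no Lie algebra of dimension less than twelve can describe
all potentials of a single field. The expressions for the global charges, the
holonomy conditions and the entropy hold for any potential, and the first law
follows without an explicit solution. With further copies the construction
covers vector fields and higher-derivative couplings. In particular, five copies
are enough for every Horndeski theory.
\end{abstract}

\section{Introduction}

In three dimensions the dreibein and the spin connection can be assembled into a
single gauge field, whose Chern-Simons form is the Lagrangian of General
Relativity \cite{AT,Witten}. Questions about asymptotic dynamics, conserved
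charges and black hole entropy then become questions about boundary terms and
holonomies (see e.g.\ \cite{CHvD,dBJ,BHPTT}), and the same methods apply to
supergravity and to higher-spin fields \cite{AT,Blencowe}.

Propagating matter does not fit directly in this scheme, since the field
equations force the connection to be flat. A way out is to use a composite
connection and to vary only its constituents. This was done for a Dirac field in
\cite{AVZ}. For a minimally coupled scalar it was achieved by C\'ardenas,
Fuentealba, Mart\'{\i}nez and Troncoso \cite{CFMT}, who used two copies of the
(anti-)de Sitter or Poincar\'e algebra, with dreibeine $\cosh^{2}\!\phi\,e^{a}$
and $\sinh^{2}\!\phi\,e^{a}$ and two independent spin connections. Their action
yields the potential of \cite{HMTZ},
\begin{equation}
V(\phi)=\frac{\Lambda}{8}\left(\cosh^{6}\phi+\nu\sinh^{6}\phi\right).
\label{HMTZ}
\end{equation}
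They asked whether other self-interactions and couplings admit such a
description, and observed that changing the two conformal factors gives nothing
new. Recently, Guajardo, Lara and Reyes \cite{GLR} classified the theories
obtained from two conformally related copies. In the Einstein frame they found
only \eqref{HMTZ}, up to a shift of $\phi$, which in the conformal frame produces
the super-renormalizable potentials. They also showed that a third copy
accommodates massless and massive Klein-Gordon fields.

In this paper we show that the rigidity comes from the conformal ansatz and not
from the algebra. The same two copies, with the same bilinear form and levels as
in \cite{CFMT}, describe the action
\begin{equation}
I[g_{\mu\nu},\phi]=\frac{1}{\kappa}\int d^{3}x\sqrt{-g}
\left(\frac{R}{2}-4\,\partial_{\mu}\phi\,\partial^{\mu}\phi-8V(\phi)\right),
\qquad\kappa=8\pi G,
\label{action}
\end{equation}
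for \emph{every} smooth potential, with no condition on its sign or growth. The
idea is to let the gauge fields depend on the standard first-order variables,
which include the momentum of the scalar field. Our ansatz contains a symmetric
tensor that drops out of all the derivative terms of the Chern-Simons form. It
survives only in a cubic polynomial, which can be smoothly adjusted to take any
prescribed value. There is a gain even for the potential \eqref{HMTZ}: one of the
connections of \cite{CFMT} diverges where $\phi$ changes sign, while ours remain
smooth.

The paper is organized as follows. The gauge fields are constructed in section
\ref{sec:main}, which also covers arbitrary kinetic terms and nonminimal
couplings. In section \ref{sec:many} we describe $n$ scalar fields with $n+1$
copies and prove lower bounds on the size of the algebra. Global charges are
discussed in section \ref{sec:charges}, and holonomies and thermodynamics in
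section \ref{sec:thermo}, in both cases for a generic potential. Section
\ref{sec:end} contains the extension to vector fields and higher-derivative
couplings, together with some closing comments.

\section{Arbitrary self-interactions from a Chern-Simons form for
$g^{+}\oplus g^{-}$}
\label{sec:main}

In this section we prove that the first-order Lagrangian of \eqref{action} equals
a Chern-Simons form off shell, up to the same exact term as in pure gravity.

We take $\eta_{ab}=\mathrm{diag}(-1,1,1)$ and $\epsilon_{012}=1$, and omit wedge
products. The dreibein is invertible and $\vol=e^{0}e^{1}e^{2}$, so that
$e^{a}e^{b}e^{c}=-\epsilon^{abc}\,\vol$. The Lorentz covariant derivative is
$DK^{a}=dK^{a}+\epsilon^{abc}\omega_{b}K_{c}$, the torsion is $T^{a}=De^{a}$, and
$R^{a}=d\omega^{a}+\frac12\epsilon^{abc}\omega_{b}\omega_{c}$. For vector-valued
1-forms we write $\{E,K,B\}=\epsilon_{abc}E^{a}K^{b}B^{c}$, which is totally
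symmetric.

With an auxiliary Lorentz vector $p^{a}$, the usual first-order Lagrangian reads
\begin{equation}
L_{H}=e_{a}R^{a}+d\phi\,\Pi-H\,\vol,\qquad
\Pi=\tfrac12\epsilon_{abc}\,e^{a}e^{b}p^{c},
\label{LH}
\end{equation}
where $d\phi\,\Pi=p^{a}\partial_{a}\phi\,\vol$. For
\begin{equation}
H=8V(\phi)-\tfrac{1}{16}\,p^{a}p_{a},
\label{Hcan}
\end{equation}
the equations for $\omega^{a}$ and $p^{a}$ are $T^{a}=0$ and
$p_{a}=-8\partial_{a}\phi$. They determine these fields uniquely, and
$\kappa^{-1}\int L_{H}$ then reduces to \eqref{action}.

The algebra is that of \cite{CFMT},
\begin{equation}
[J_{a}^{\pm},J_{b}^{\pm}]=\epsilon_{ab}{}^{c}J_{c}^{\pm},\qquad
[J_{a}^{\pm},P_{b}^{\pm}]=\epsilon_{ab}{}^{c}P_{c}^{\pm},\qquad
[P_{a}^{\pm},P_{b}^{\pm}]=-\Lambda^{\pm}\epsilon_{ab}{}^{c}J_{c}^{\pm}.
\label{algebra}
\end{equation}
We absorb the signs of the levels $k^{\pm}=\pm2\pi/\kappa$ in the bilinear form,
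whose nonzero entries are then
$\langle J_{a}^{\pm},P_{b}^{\pm}\rangle=\pm\eta_{ab}$. For $A=A^{+}+A^{-}$ the
action is
\begin{equation}
I_{CS}=\frac{1}{\kappa}\int\CS(A),\qquad
\CS(A)=\frac12\langle A,dA\rangle+\frac16\langle A,[A,A]\rangle .
\label{ICS}
\end{equation}
The constants $\Lambda^{\pm}$ bear no relation to the potential. We only require
\begin{equation}
\Lambda^{+}<0,\qquad\Delta:=\Lambda^{-}-\Lambda^{+}>0 .
\label{range}
\end{equation}
Thus $g^{+}=so(2,2)$, while $g^{-}$ may be $so(2,2)$, $iso(2,1)$ or $so(3,1)$. In
the notation of \cite{CFMT} this is the range $\Lambda<0$, $\nu>-1$ of the
rotating hairy black holes.

By \eqref{range} we can fix a real analytic function $\xi(\phi)$ on the whole
real line such that
\begin{equation}
\xi'\neq0,\qquad\max(0,-\Lambda^{-})<\xi^{2}<-\Lambda^{+},
\end{equation}
for instance $\xi=\xi_{0}+\xi_{1}\tanh\phi$ with suitable constants. We define
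\begin{equation}
f_{\pm}=\frac{\xi^{2}+\Lambda^{\mp}}{\Delta},\qquad
m=\sqrt{-f_{+}f_{-}},\qquad
w=3\xi^{2}m^{2}+\Lambda^{-}f_{-}^{3}-\Lambda^{+}f_{+}^{3}.
\end{equation}
Since $f_{-}<0<f_{+}$, the function $m$ is analytic and positive. Moreover,
\begin{equation}
f_{+}-f_{-}=1,\qquad\Lambda^{-}f_{-}-\Lambda^{+}f_{+}=\xi^{2}.
\label{frel}
\end{equation}
The composite gauge fields are
\begin{equation}
A^{\pm}=E_{\pm}^{a}P_{a}^{\pm}
+\left(\omega^{a}-\xi E_{\mp}^{a}\right)J_{a}^{\pm},\qquad
E_{\pm}^{a}=f_{\pm}e^{a}+m\,b^{a}{}_{b}\,e^{b},
\label{A}
\end{equation}
where
\begin{equation}
b_{ab}=h\,\eta_{ab}+s\,v_{a}v_{b}+\epsilon_{abc}v^{c},\qquad
v^{a}=\frac{p^{a}}{2m\xi'} .
\label{b}
\end{equation}
The scalars $h$ and $s$ depend on the fields only through
\begin{equation}
x=v^{a}v_{a},\qquad y=-\frac{H+w}{\Delta\,m^{3}} .
\label{xy}
\end{equation}
Let $h_{0}=2\sinh\left(\frac13\operatorname{arcsinh}\frac{y}{2}\right)$ be the
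real root of $h_{0}^{3}+3h_{0}=y$. Then
\begin{equation}
h=h_{0}+x\,(1+h_{0}^{2}),\qquad
s=\frac{h-(1+h_{0}^{2})(h^{2}+hh_{0}+h_{0}^{2}+3)}{h^{2}+1-x}.
\label{hs}
\end{equation}

Our main result is the following. \emph{The gauge fields \eqref{A} are real
analytic in $e^{a}$, $\omega^{a}$, $\phi$, $p^{a}$ and $H$ for all values of these
variables. For any smooth fields and any smooth function $H$ on spacetime they
satisfy}
\begin{equation}
\CS(A)=e_{a}R^{a}+d\phi\,\Pi-H\,\vol+\tfrac12\,d(e_{a}\omega^{a}).
\label{main}
\end{equation}
\emph{In particular, with $H$ given by \eqref{Hcan}, the action
$I_{CS}[e,\omega,\phi,p]$ is equivalent to \eqref{action} for every smooth
potential $V$.}

For analyticity, it is enough to check that the denominator in \eqref{hs} is
positive. This is evident for $x<1$. For $x\geq1$ one has
$h\geq h_{0}+h_{0}^{2}+x\geq x-\frac14$, and hence
$h^{2}+1-x\geq(x-\frac34)^{2}+\frac12$.

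To prove \eqref{main}, consider first a single copy with parameter $\Lambda$ and
$\langle J_{a},P_{b}\rangle=\eta_{ab}$. The Chern-Simons form of
$E^{a}P_{a}+(\omega^{a}+K^{a})J_{a}$ is
\begin{equation}
E_{a}R^{a}+\frac12\left(E_{a}DK^{a}+K_{a}DE^{a}\right)
+\frac12\{E,K,K\}-\frac{\Lambda}{6}\{E,E,E\}+\frac12\,d(E_{a}\omega^{a}).
\label{onecopy}
\end{equation}
We need the difference of two such expressions, with $K_{\pm}=-\xi E_{\mp}$. Put
$B^{a}=m\,b^{a}{}_{b}e^{b}$. Since $E_{+}-E_{-}=e$, the first and last terms of
\eqref{onecopy} give $e_{a}R^{a}+\frac12d(e_{a}\omega^{a})$. In the second term
all the derivatives of $E_{\pm}$ cancel:
\begin{align}
&\frac12\left[-E_{+a}D(\xi E_{-}^{a})-\xi E_{-a}DE_{+}^{a}
+E_{-a}D(\xi E_{+}^{a})+\xi E_{+a}DE_{-}^{a}\right]\nonumber\\
&\qquad=d\xi\,E_{+a}E_{-}^{a}=d\xi\,e_{a}B^{a}
=m\xi'\,d\phi\,\epsilon_{abc}e^{a}e^{b}v^{c}=d\phi\,\Pi .
\label{kinetic}
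\end{align}
Only the antisymmetric part of $b_{ab}$ appears here. The remaining terms contain
no derivatives, and they add up to
\begin{equation}
\mathcal{U}=-\frac{\xi^{2}}{2}\{e,E_{+},E_{-}\}
-\frac{\Lambda^{+}}{6}\{E_{+},E_{+},E_{+}\}
+\frac{\Lambda^{-}}{6}\{E_{-},E_{-},E_{-}\}.
\end{equation}
We insert $E_{\pm}=f_{\pm}e+B$ and use \eqref{frel}. The coefficient of
$\{e,B,B\}$ is $\frac12(\Lambda^{-}f_{-}-\Lambda^{+}f_{+}-\xi^{2})=0$, and that
of $\{e,e,B\}$ is
\begin{equation}
\tfrac12\left[\Lambda^{-}f_{-}^{2}-\Lambda^{+}f_{+}^{2}
-\xi^{2}(f_{+}+f_{-})\right]=-\tfrac12\Delta f_{+}f_{-}=\tfrac12\Delta m^{2}.
\end{equation}
Therefore
\begin{equation}
\mathcal{U}=\frac{\Delta}{6}\{B,B,B\}+\frac{\Delta m^{2}}{2}\{e,e,B\}
+\frac{w}{6}\{e,e,e\}
=\left[\Delta m^{3}\left(\det b+\tr b\right)+w\right]\vol,
\label{U}
\end{equation}
where $b$ denotes the matrix $b^{a}{}_{b}$. For spacelike $v^{a}$, in the frame
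where $v^{a}=(0,v,0)$,
\begin{equation}
b=\begin{pmatrix}h&0&v\\0&h+sv^{2}&0\\v&0&h\end{pmatrix}.
\end{equation}
Thus $\det b=(h+sx)(h^{2}-x)$ and $\tr b=3h+sx$. These are polynomial identities
in $h$, $s$ and $v^{a}$, so they hold for every $v^{a}$. Using \eqref{hs} and
$x(1+h_{0}^{2})=h-h_{0}$, we find
\begin{align}
\det b+\tr b&=h^{3}+(3-x)h+sx\,(h^{2}+1-x)\nonumber\\
&=h^{3}+3h-(h-h_{0})(h^{2}+hh_{0}+h_{0}^{2}+3)=h_{0}^{3}+3h_{0}=y .
\label{cubic}
\end{align}
By \eqref{xy} and \eqref{U} this means $\mathcal{U}=-H\,\vol$, which completes
the proof of \eqref{main}.

The term $s\,v_{a}v_{b}$ is what makes the construction global. Without it one
would have to solve $h^{3}+(3-x)h=y$, and for $x>3$ no root of this equation is
continuous for all $y$. There is also no conflict with the rigidity found in
\cite{CFMT,GLR}, where $E_{\pm}^{a}$ are proportional to $e^{a}$ and the two spin
connections are varied independently.

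\subsection{Field equations, smoothness and other couplings}

When $H$ is a Lorentz-invariant function of $\phi$ and $p^{a}$, the connection
\eqref{A} has the form
\begin{equation}
A=\omega^{a}J_{a}+e^{a}X_{a}(\phi,p),
\label{form}
\end{equation}
with $J_{a}=J_{a}^{+}+J_{a}^{-}$. Up to a boundary term,
$\delta I_{CS}=\kappa^{-1}\int\langle\delta A,F\rangle$, where
$F=dA+\frac12[A,A]$. The field equations are then
\begin{equation}
\langle J_{a},F\rangle=0,\qquad\langle X_{a},F\rangle=0,\qquad
e^{a}\Big\langle\frac{\partial X_{a}}{\partial p^{b}},F\Big\rangle=0,\qquad
e^{a}\Big\langle\frac{\partial X_{a}}{\partial\phi},F\Big\rangle=0 ,
\label{eom}
\end{equation}
and they do not require $F$ to vanish. By \eqref{main}, for \eqref{Hcan} they are
respectively $T^{a}=0$, the Einstein equations, $p_{a}=-8\partial_{a}\phi$ and
$\Box\phi=V'(\phi)$. Their smooth solutions are thus in one-to-one correspondence
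with the smooth solutions $(e^{a},\phi)$ of \eqref{action}, and $A$ is smooth for
all of them.

This differs from \cite{CFMT}, where one of the spin connections is
$\omega^{a}(e)-2\coth\phi\,{*}(e^{a}d\phi)$. If that connection is smooth, then
$d\log|\sinh\phi|$ is locally bounded. On a connected spacetime, $\phi$ must then
vanish either everywhere or nowhere, which excludes for example a field
oscillating around the vacuum.

Since \eqref{main} holds for any function $H$, the latter may also depend on
further fields. With an auxiliary vector $u_{a}$ and
\begin{equation}
H=p^{a}u_{a}-\mathcal{L}(\phi,u^{a}u_{a}),
\label{kessence}
\end{equation}
$p^{a}$ becomes a multiplier for $u_{a}=\partial_{a}\phi$. The same two copies
therefore describe $\frac12R+\mathcal{L}(\phi,(\partial\phi)^{2})$ for any smooth
$\mathcal{L}$. A nonminimal coupling $\frac12\mathcal{F}(\phi)\hat{R}$ with
$\mathcal{F}>0$ is reduced to this case by setting
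$e^{a}=\mathcal{F}(\phi)\hat{e}^{a}$, where $\hat{e}^{a}$ is the dreibein of the
Jordan frame.

\section{Several scalar fields and minimal size of the algebra}
\label{sec:many}

We now show that each additional scalar field costs one additional copy of the
algebra. Consider
\begin{equation}
L_{H}=e_{a}R^{a}+d\phi^{i}\,\Pi_{i}-H\,\vol,\qquad
\Pi_{i}=\tfrac12\epsilon_{abc}\,e^{a}e^{b}p_{i}^{c},\qquad i=1,\dots,n .
\label{LHn}
\end{equation}
A sigma model with target metric $G_{ij}(\phi)$ and potential $V(\phi)$
corresponds to $H=8V-\frac1{16}G^{ij}\eta_{ab}p_{i}^{a}p_{j}^{b}$. \emph{For any
smooth $H$ there is a smooth composite connection, valued in $n+1$ copies of
$so(2,2)$, such that $\CS(A)=L_{H}+\frac12d(e_{a}\omega^{a})$.}

To construct it, let $j$ run from $2$ to $n$ and define, with no implicit sums
over $j$,
\begin{equation}
\chi_{j}=-\exp\phi^{j},\qquad\chi_{1}=1-\sum_{j}\chi_{j}>0,\qquad
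U_{j}^{a}=\frac{1}{2\chi_{j}}\,\epsilon^{a}{}_{bc}\,e^{b}p_{j}^{c},
\end{equation}
as well as $K_{1}=-\sum_{j}\chi_{j}U_{j}$ and $K_{j}=K_{1}+U_{j}$. These satisfy
\begin{equation}
\sum_{i=1}^{n}\chi_{i}=1,\qquad\sum_{i=1}^{n}\chi_{i}K_{i}^{a}=0 .
\label{sums}
\end{equation}
In the first two copies we place the gauge fields \eqref{A}, evaluated on
\begin{equation}
\bar{e}^{a}=\chi_{1}e^{a},\qquad\bar{\omega}^{a}=\omega^{a}+K_{1}^{a},\qquad
\bar{\phi}=\phi^{1},\qquad\bar{p}^{a}=\chi_{1}^{-2}p_{1}^{a},
\end{equation}
with a function $\bar{H}$ to be fixed below. In each of the other $n-1$ copies,
taken with $\langle J_{a}^{(j)},P_{b}^{(j)}\rangle=\eta_{ab}$, we place
$\chi_{j}e^{a}P_{a}^{(j)}+(\omega^{a}+K_{j}^{a})J_{a}^{(j)}$. From \eqref{main},
\eqref{onecopy} and \eqref{sums},
\begin{align}
\CS(A)={}&e_{a}R^{a}+d\phi^{1}\Pi_{1}
+\frac12\sum_{i}\left[\chi_{i}e_{a}DK_{i}^{a}+K_{ia}D(\chi_{i}e^{a})\right]
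\nonumber\\
&+\left(\Upsilon-\chi_{1}^{3}\bar{H}\right)\vol+\frac12\,d(e_{a}\omega^{a}).
\end{align}
Here $\Upsilon\,\vol$ collects the terms in braces of \eqref{onecopy}. The
function $\Upsilon(\phi,p)$ is smooth, Lorentz invariant and independent of
$\bar{H}$. By \eqref{sums}, the term with the sum equals
\begin{equation}
\sum_{i}d\chi_{i}\,e_{a}K_{i}^{a}=\sum_{j}d\chi_{j}\,e_{a}U_{j}^{a}
=\sum_{j}d\phi^{j}\,\Pi_{j}.
\end{equation}
The claim follows by choosing $\bar{H}=\chi_{1}^{-3}(H+\Upsilon)$.

If the target manifold is not covered by a single chart, take an immersion
$\Phi^{I}(\phi)$ of it in $\mathbb{R}^{n'}$, which exists with $n'\leq2n$ by
Whitney's theorem. Let $p_{I}^{a}$ be the solution of
$p_{I}^{a}\partial_{i}\Phi^{I}=p_{i}^{a}$ that is tangent to the image. Then
$d\Phi^{I}\Pi_{I}=d\phi^{i}\Pi_{i}$, and the construction applies globally with
$n'+1$ copies.

\subsection{Lower bounds}

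Let $\mathfrak{g}$ be any finite-dimensional real Lie algebra with an invariant
symmetric bilinear form and a Lorentz subalgebra spanned by $J_{a}$. We call a
connection of the form \eqref{form} a \emph{realization} of \eqref{LHn}, with
$H=H(\phi,p)$, if the following holds:
\begin{itemize}
\item the functions $X_{a}(\phi,p)\in\mathfrak{g}$ are smooth;
\item local Lorentz transformations of the fields act on $A$ as the gauge
transformations generated by $J_{a}$;
\item $\CS(A)$ and $L_{H}$ have the same Euler-Lagrange expressions.
\end{itemize}
The connections constructed above are realizations, and they attain both of the
following bounds.

\medskip
\noindent(i) \emph{Let $\mathfrak{g}$ be a sum of $\mathcal{N}$ copies of
$so(2,2)$, $so(3,1)$ or $iso(2,1)$, with any invariant bilinear form, and let
$J_{a}$ be the sum of their Lorentz generators. Every realization with $n$ scalar
fields has $\mathcal{N}\geq n+1$, whatever $H$ is.}

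\medskip
\noindent(ii) \emph{Let $n=1$, and let $V$ be a nonconstant potential with more
than three critical points. Every realization of \eqref{LH}, \eqref{Hcan}, for
any Lie algebra, has $\dim\mathfrak{g}\geq12$.}

\medskip
We first derive some identities obeyed by all realizations. Equality of the
Euler-Lagrange expressions means that
\begin{equation}
\langle\delta A,F\rangle=\delta e_{a}R^{a}+\delta\omega_{a}T^{a}
+d\phi^{i}\,\delta\Pi_{i}-\delta\phi^{i}\,d\Pi_{i}-\delta(H\,\vol).
\label{EL}
\end{equation}
Both sides are affine in the first derivatives of the fields, which can be freely
prescribed at a point. Choose them so that $\partial_{\mu}$ acts as
$k_{\mu}\delta'$, where $\delta'$ is a second variation. Since $k_{\mu}$ is
arbitrary, the terms linear in it give
\begin{equation}
\langle\delta A,\delta'A\rangle=\delta e_{a}\,\delta'\omega^{a}
+\delta\omega_{a}\,\delta'e^{a}+\delta\phi^{i}\,\delta'\Pi_{i}
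-\delta'\phi^{i}\,\delta\Pi_{i}.
\end{equation}
Letting each variation act on $\omega^{a}$, on $e^{a}$ or on $(\phi,p)$ alone, we
obtain
\begin{equation}
\langle J_{a},J_{b}\rangle=0,\quad\langle J_{a},X_{b}\rangle=\eta_{ab},\quad
\langle X_{a},X_{b}\rangle=0,\quad
\langle X_{a},\delta X_{b}\rangle=-\epsilon_{abc}\,p_{i}^{c}\,\delta\phi^{i}.
\label{ids}
\end{equation}
The antisymmetrized variation of the last identity is
\begin{equation}
\langle\delta X_{a},\delta'X_{b}\rangle-\langle\delta'X_{a},\delta X_{b}\rangle
=-\epsilon_{abc}\left(\delta p_{i}^{c}\,\delta'\phi^{i}
-\delta'p_{i}^{c}\,\delta\phi^{i}\right).
\label{curl}
\end{equation}
The terms without derivatives in \eqref{EL}, for $\omega^{a}=0$ and the variation
$\delta e^{a}=e^{a}$, give
\begin{equation}
\langle X_{0},[X_{1},X_{2}]\rangle=-H .
\label{HX}
\end{equation}

Next we decompose $\mathfrak{g}$ into irreducible representations of the Lorentz
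subalgebra. Inequivalent ones are orthogonal. Let $\mathcal{T}$ be the vector
space of triplets $Y=(Y_{a})$, that is, of solutions of
$[J_{a},Y_{b}]=\epsilon_{ab}{}^{c}Y_{c}$. Then
$\dim\mathfrak{g}\geq3\dim\mathcal{T}$, and Lorentz invariance implies
\begin{equation}
\langle Y_{a},Y'_{b}\rangle=(Y,Y')\,\eta_{ab},\qquad
\langle Y_{a},[Y'_{b},Y''_{c}]\rangle=C(Y,Y',Y'')\,\epsilon_{abc},
\end{equation}
where $(\cdot,\cdot)$ and $C$ are symmetric and $C(J,Y,Y')=(Y,Y')$.

At $p=0$, covariance shows that $X_{a}(\phi,0)$ defines a triplet $X(\phi)$. It
also shows that the part of $\partial X_{a}/\partial p_{i}^{c}$ antisymmetric in
$a,c$ equals $\epsilon_{ac}{}^{d}Y_{d}^{i}$ with $Y^{i}\in\mathcal{T}$. The
symmetric part lies in singlets and quintets, and so it is orthogonal to all
triplets. The identities \eqref{ids} then yield
\begin{equation}
(J,X)=1,\qquad
(J,J)=(X,X)=(J,\partial_{j}X)=(X,\partial_{j}X)=(J,Y^{i})=(X,Y^{i})=0 .
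\label{gram1}
\end{equation}
Taking $\delta=\partial/\partial p_{i}^{c}$ and
$\delta'=\partial/\partial\phi^{j}$ in \eqref{curl}, we also get
\begin{equation}
(Y^{i},\partial_{j}X)=\tfrac12\,\delta_{j}^{i}.
\label{gram2}
\end{equation}

In case (i) the algebra consists only of triplets, so that
$\dim\mathcal{T}=2\mathcal{N}$ and the symmetric part above is absent. Equation
\eqref{curl} with $\delta=\partial/\partial p_{i}^{c}$ and
$\delta'=\partial/\partial p_{j}^{d}$ becomes
$(Y^{i},Y^{j})(\eta_{ad}\eta_{bc}-\eta_{ac}\eta_{bd})=0$. Hence all the products
among $J$ and the $Y^{i}$ vanish, while their products with $X$ and the
$\partial_{j}X$ form the invertible matrix
$\mathrm{diag}(1,\frac12,\dots,\frac12)$. The Gram matrix of these $2n+2$ vectors
is therefore invertible, and $2\mathcal{N}\geq2n+2$.

In case (ii), \eqref{gram2} shows that $dX/d\phi$ never vanishes. Fix $\phi_{0}$
and put $P=X(\phi_{0})$ and $Q=(dX/d\phi)(\phi_{0})$. By \eqref{gram1}, $J$ and
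$P$ span a nondegenerate plane orthogonal to $Q$, so the three vectors are
independent. Suppose that $\dim\mathfrak{g}<12$. Then they form a basis of
$\mathcal{T}$, and the conditions $(J,X)=1$, $(X,X)=0$ imply
\begin{equation}
X=P+z\,Q-\tfrac12z^{2}(Q,Q)\,J
\end{equation}
for a function $z(\phi)$ with $z'\neq0$. By \eqref{HX}, $8V=-C(X,X,X)$ is a
polynomial in $z$. Its degree is at most four, because $C(J,J,J)=C(J,J,Q)=0$.
Thus $V$ is either constant or has at most three critical points, which proves
(ii).

In particular, twelve is the least dimension of a Lie algebra that realizes all
potentials. It is already required by the sine-Gordon potential, or by a sextic
one with three minima.

\section{Global charges for a generic potential}
\label{sec:charges}

The surface integrals can be evaluated without the explicit functions \eqref{hs},
because they only involve the products \eqref{ids}. For every realization,
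\begin{align}
\langle A_{\mu},A_{\nu}\rangle&=e_{a\mu}\omega_{\nu}^{a}+e_{a\nu}\omega_{\mu}^{a},
\label{AA}\\
\langle A_{\mu},\delta A_{\nu}\rangle&=e_{a\mu}\,\delta\omega_{\nu}^{a}
+\omega_{a\mu}\,\delta e_{\nu}^{a}
-\epsilon_{abc}\,e_{\mu}^{a}e_{\nu}^{b}\,p_{i}^{c}\,\delta\phi^{i}.
\label{AdA}
\end{align}
The right-hand side of \eqref{AA} is the expression of pure gravity. The
disappearance of the scalar field from $\langle A_{t},A_{\theta}\rangle$, noticed
in \cite{CFMT} for the potential \eqref{HMTZ}, is thus a general property.

In coordinates $(t,r,\theta)$, the only radial derivative in the Hamiltonian form
of \eqref{ICS} occurs in the term $\langle A_{t},F_{r\theta}\rangle$. As in
\cite{CFMT}, the Regge-Teitelboim prescription \cite{RT} then gives the variation
of the mass and the angular momentum as
\begin{equation}
\delta M=\frac1\kappa\oint d\theta\,\langle A_{t},\delta A_{\theta}\rangle,\qquad
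\mathcal{J}=-\frac{1}{2\kappa}\oint d\theta\,\langle A_{\theta},A_{\theta}\rangle .
\label{charges}
\end{equation}
By \eqref{AdA} these coincide with the surface terms of the first-order action
\eqref{LHn}, including the contribution of the scalar fields. As usual, the
integrability of $\delta M$ depends on the boundary conditions.

Consider now stationary and circularly symmetric solutions, whose components
depend only on $r$, and let $\alpha,\beta\in\{t,\theta\}$. \emph{The products
$\langle A_{\alpha},A_{\beta}\rangle$ do not depend on $r$. Neither does
$\langle A_{t},\delta A_{\theta}\rangle$, for any variation within a family of
such solutions.}

Indeed, the first two equations in \eqref{eom} imply that
$\langle A_{\rho},F_{\mu\nu}\rangle=0$ for all values of the indices. Since
$F_{r\alpha}=\partial_{r}A_{\alpha}+[A_{r},A_{\alpha}]$ and
$F_{\theta t}=[A_{\theta},A_{t}]$, invariance of the bilinear form gives
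\begin{align}
\partial_{r}\langle A_{\alpha},A_{\beta}\rangle
&=\langle F_{r\alpha},A_{\beta}\rangle+\langle A_{\alpha},F_{r\beta}\rangle=0,
\label{cons1}\\
\partial_{r}\langle A_{t},\delta A_{\theta}\rangle
&=\langle F_{rt},\delta A_{\theta}\rangle+\langle A_{t},\delta F_{r\theta}\rangle
-\langle\delta A_{r},F_{\theta t}\rangle\nonumber\\
&=\delta\langle A_{t},F_{r\theta}\rangle-\langle\delta A,F\rangle_{tr\theta}=0 .
\label{cons2}
\end{align}
In the last step we used that the 3-form $\langle\delta A,F\rangle$ vanishes on
shell. The charges can therefore be computed at any radius, although $A$ is not
flat in general. In \cite{CFMT} this was observed for one explicit solution. In
the metric formulation, radially conserved quantities of the type \eqref{cons1}
are known from the symmetries of the reduced action \cite{Clement,BT}.

\section{Holonomies and thermodynamics without explicit solutions}
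\label{sec:thermo}

The holonomy conditions and the entropy formula were applied to particular black
holes in \cite{CFMT,GLR}. Here we show that they hold for every realization of
every theory \eqref{LHn}. With $r$ the proper radial distance, we choose
\begin{equation}
e^{0}=N\,dt,\qquad e^{1}=dr,\qquad e^{2}=\mathcal{R}\,(d\theta+N^{\theta}dt),
\end{equation}
so that the torsion-free spin connection is
\begin{equation}
\omega^{0}=\frac{\mathcal{R}'}{\mathcal{R}}\,e^{2}+\sigma e^{0},\qquad
\omega^{1}=\sigma e^{1},\qquad\omega^{2}=N'dt-\sigma e^{2},\qquad
\sigma=\frac{\mathcal{R}\,(N^{\theta})'}{2N}.
\end{equation}
Suppose that there is a regular nonextremal horizon at $r=0$. This means that the
fields are smooth there, with $N(0)=0$, $N'(0)>0$,
$\mathcal{R}(0)=\mathcal{R}_{+}>0$ and $N^{\theta}=-\Omega+O(r^{2})$. Along the
generator $\zeta=\partial_{t}+\Omega\,\partial_{\theta}$ the components of the
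dreibein vanish at $r=0$. The matter fields enter \eqref{form} only through
$e^{a}X_{a}$, and $X_{a}$ is finite, so that
\begin{equation}
A_{\zeta}\big|_{r=0}=N'(0)\,J_{2}.
\label{Azeta}
\end{equation}
The holonomy of a Euclidean thermal cycle of period $\beta$ that shrinks to the
horizon is then $\exp(i\beta N'(0)J_{2})$. It lies in the complexified Lorentz
subgroup, and $J_{2}$ has eigenvalues $\pm\frac12$ in the spinorial
representation. The least period for which the holonomy equals the central element
$-\mathbb{I}$ is $\beta=2\pi/N'(0)$, which is the inverse of the Hawking
temperature $T$.

The Chern-Simons entropy formula \cite{dBJ,BHPTT} can be evaluated at any radius
by \eqref{cons1}. At the horizon, \eqref{Azeta} and
$\langle J_{2},A_{\theta}\rangle=\mathcal{R}_{+}$ give
\begin{equation}
S=\frac{\beta}{\kappa}\oint d\theta\,\langle A_{\zeta},A_{\theta}\rangle
=\frac{4\pi^{2}\mathcal{R}_{+}}{\kappa}=\frac{A_{\mathrm{hor}}}{4G}.
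\label{S}
\end{equation}
Likewise, \eqref{cons1} and \eqref{cons2} allow one to move the integrals
\eqref{charges} to the horizon, where they yield the first law,
\begin{equation}
\delta M-\Omega\,\delta\mathcal{J}
=\frac1\kappa\oint d\theta\,\langle A_{\zeta},\delta A_{\theta}\rangle\Big|_{r=0}
=\frac{2\pi}{\kappa}N'(0)\,\delta\mathcal{R}_{+}=T\,\delta S .
\end{equation}
From \eqref{charges} and \eqref{S} one also obtains
\begin{equation}
\frac{1}{2\kappa}\oint d\theta\,\langle A_{t},A_{\theta}\rangle
=\frac12TS+\Omega\mathcal{J}.
\end{equation}
The left-hand side is the integrated expression used for the mass in \cite{CFMT}.
For a generic potential it therefore equals $M$ if and only if the Smarr relation
$M=\frac12TS+\Omega\mathcal{J}$ holds. This relation follows from a scaling
symmetry for AdS-invariant boundary conditions, and it is modified for more
general ones \cite{BT,AHPY}. In the latter case one has to use \eqref{charges}.

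For a soliton, $\mathcal{R}(0)=0$ and $N(0)>0$, so that
$A_{\theta}|_{r=0}=\mathcal{R}'(0)J_{0}$. The angular holonomy
$\exp(2\pi\mathcal{R}'(0)J_{0})$ first equals $-\mathbb{I}$ at
$\mathcal{R}'(0)=1$, which is the absence of a conical singularity. All of this
applies, for example, to the hairy black holes and solitons of \cite{CMT}, whose
potentials go beyond \eqref{HMTZ}.

\section{Higher-derivative couplings and ending remarks}
\label{sec:end}

The freedom in $H$ also settles the question raised in \cite{CFMT} for a much
wider class of couplings. Consider $n\geq1$ scalar fields $\phi^{i}$, $q$ vector
fields $W_{a}^{\alpha}$ and any set $\psi$ of undifferentiated tensor fields,
with a smooth Lorentz-invariant Lagrangian
\begin{equation}
\mathcal{L}\left(\phi^{i},\nabla_{a}\phi^{i},W_{a}^{\alpha},
\nabla_{a}W_{b}^{\alpha},G_{ab},\psi\right)\vol .
\label{general}
\end{equation}
Here $G_{ab}$ is the Einstein tensor, which determines the full curvature in three
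dimensions. \emph{Every such theory is equivalent, by elimination of auxiliary
fields, to a Chern-Simons form for $n+q+3$ copies of $so(2,2)$, with a connection
that depends smoothly on the fields and not on their derivatives.}

We first lower the order with Lagrange multipliers, in the spirit of the
Chern-Simons-like models \cite{CSlike}. Let
$Z^{\alpha a}=\epsilon^{abc}e_{b}W_{c}^{\alpha}$, and introduce 1-forms
$\mu^{a}$, $\lambda^{a}$, $\rho_{\alpha}^{a}$ together with 0-forms $p_{i}^{a}$,
$u_{a}^{i}$, $\tau_{ab}^{\alpha}$, $\gamma_{ab}$. Define
\begin{align}
L={}&\mu_{a}\left(R^{a}+\tfrac12\gamma^{a}{}_{b}\,\epsilon^{bcd}e_{c}e_{d}\right)
+\lambda_{a}T^{a}+\left(d\phi^{i}-u_{a}^{i}e^{a}\right)\Pi_{i}\nonumber\\
&+\rho_{\alpha a}\left(DZ^{\alpha a}
+\epsilon^{abc}e_{b}\,e^{d}\,\tau_{dc}^{\alpha}\right)
+\mathcal{L}\left(\phi,u,W,\tau,\gamma_{(ab)},\psi\right)\vol .
\label{parent}
\end{align}
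For an invertible dreibein, the map $K_{c}\mapsto\epsilon^{abc}e_{b}K_{c}$ from
vector-valued 1-forms to vector-valued 2-forms is invertible. The equations for
$\lambda$, $\mu$, $p$ and $\rho$ therefore give $\omega=\omega(e)$,
$\gamma_{ab}=G_{ab}$, $u_{a}^{i}=\nabla_{a}\phi^{i}$ and
$\tau_{ab}^{\alpha}=\nabla_{a}W_{b}^{\alpha}$. The equations for $\gamma$, $u$
and $\tau$ determine $\mu$, $p$ and $\rho$, and then the one for $\omega$
determines $\lambda$. All these fields are thus auxiliary, and their elimination
returns \eqref{general}.

The terms of \eqref{parent} that contain derivatives or the spin connection are
\begin{equation}
\mu_{a}R^{a}+\lambda_{a}T^{a}+d\phi^{i}\,\Pi_{i}+\rho_{\alpha a}DZ^{\alpha a}.
\label{derivative}
\end{equation}
To the $n+1$ copies of section \ref{sec:many} we add $q+2$ copies of the form
\eqref{onecopy}, with
\begin{equation}
(E,K)=(\lambda,\,e),\qquad(\rho_{\alpha},\,Z^{\alpha}),\qquad
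\Big(\mu-e-\lambda-\sum_{\alpha}\rho_{\alpha},\;0\Big),
\end{equation}
where a unit of length has been fixed. Up to an exact form, the total Chern-Simons
form equals \eqref{derivative} plus $(\tilde{\Upsilon}-H)\,\vol$, where
$\tilde{\Upsilon}$ is a smooth Lorentz-invariant function of the undifferentiated
fields that does not depend on $H$. The remaining terms of \eqref{parent} are also
such a function times $\vol$. They are reproduced by a unique choice of $H$, which
proves the statement.

Gauge potentials may be included among the $W_{a}^{\alpha}$, so that Maxwell
fields, nonlinear electrodynamics and charged scalars are covered. Second
derivatives of a scalar field are obtained with one vector and the constraint
term $\psi^{a}(W_{a}-\nabla_{a}\phi)$. Hence five copies describe every Lagrangian
$\mathcal{L}(\phi,\nabla\phi,\nabla\nabla\phi,G_{ab})$, and in particular all
three-dimensional theories of Horndeski type \cite{Horndeski}. We do not claim
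that the number $n+q+3$ is optimal.

We close with two comments on the scope of these results. First, the equivalences
are classical and, as in \cite{CFMT}, a generic gauge transformation does not
preserve the composite form of the connection. The manifest symmetries are
diffeomorphisms and local Lorentz transformations, which is consistent with the
presence of local degrees of freedom. Second, the mere existence of a composite
Chern-Simons formulation does not restrict the dynamics within the class
\eqref{general}. What can distinguish one theory from another is the size of the
algebra that it needs. Our lower bounds concern the first-order fields
$(e,\omega,\phi,p)$. It remains open whether additional auxiliary fields can
reduce the number of copies for several scalars, and what the least number is for
Horndeski theories.

\end{document}
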